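# Logarithmic Regret for Bandits with Knapsacks without Non-Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandits with knapsacks (BwK) is the standard model of learning under resource constraints, with applications in pricing, advertising and procurement. Its regret bounds are of two kinds. Worst-case bounds hold on every instance but grow like $\sqrt T$. Logarithmic bounds for general random consumption require the fluid linear program (LP) to be non-degenerate, because they are proved against the LP value, which can otherwise exceed the optimal reward by $\Omega(\sqrt T)$. In this work, we remove the non-degeneracy requirement. We propose a policy whose regret against the optimal dynamic policy is $O(\sum_a \log T/\Delta_a)$ whenever the LP solution is unique at all nearby budgets. Here $\Delta_a$ is the amount by which the mean reward of arm $a$ can rise before that solution changes. For almost every reward vector, the condition holds at all budgets simultaneously. The policy needs no knowledge of the gaps and solves $O(K\log T)$ LPs for $K$ arms. We also show that every policy has regret $\Omega(\sqrt T)$ next to an instance with several optimal solutions. Together, these results determine exactly where locally uniform logarithmic regret is possible.

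## 1. Introduction

Many learning problems come with a limited supply. A seller who experiments with prices depletes her inventory, and an advertiser who experiments with bids spends his budget. Bandits with knapsacks (Badanidiyuru et al. 2018) is a common model for such problems, and it includes blind network revenue management with finitely many prices (Besbes and Zeevi 2012). We begin by stating the model.

There are $K$ arms, $m$ resources and $T$ periods. Resource $i$ has budget $T\rho_i>0$. A pull of arm $a\in[K]$ returns a reward $R\in[0,1]$ and a consumption vector $C\in[0,1]^m$, drawn independently of the past from an unknown joint distribution $\nu_a$. Only the outcome of the pulled arm is observed. An idle arm $0$ earns and consumes nothing. The process ends after period $T$, or at the first pull that exceeds a budget, whose reward is forfeited.

We rescale each resource so that its budget is $T$. Consumptions then lie in $[0,\kappa]^m$, where $\kappa=\max\{1,1/\min_i\rho_i\}$. Let $r_a$ be the mean reward of arm $a$, and let column $A_a$ of the matrix $A$ be its mean rescaled consumption.

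Let $V^\pi(T)$ be the expected reward of a policy $\pi$. Let $V^*(T)$ be that of the optimal dynamic policy, which knows the distributions. The regret is
$$\mathrm{Reg}^\pi(T)=V^*(T)-V^\pi(T).$$
Without resources, the optimal instance-dependent regret has order $\sum_a\log T/\Delta_a$, where $\Delta_a$ is the gap of the suboptimal arm $a$ (Lai and Robbins 1985, Auer et al. 2002). We ask when such a bound holds for BwK.

The usual substitute for $V^*(T)$ is the fluid LP. Write $|\cdot|$ for the $\ell_1$ norm and $\|\cdot\|$ for the $\ell_\infty$ norm. A *plan* for $t$ periods is a vector $y=(y_0,\dots,y_K)\ge0$ with $|y|=t$. With $t$ periods and budgets $b$ remaining, the fluid LP is
$$\phi(t,b)=\max\{r^{\mathsf T}y:\ Ay\le b,\ y\text{ is a plan for }t\text{ periods}\}.\tag{1}$$

The existing logarithmic bounds for the general model compare a policy with $\phi(T,T\mathbf 1)$ and assume that this LP is *non-degenerate*. That approach cannot cover degenerate instances. Take one arm with $R=C\sim\mathrm{Bernoulli}(1/2)$, an even $T$, and $\rho=1/2$. The LP value is $T/2$, whereas
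$$V^*(T)=\mathbb E\min\{\mathrm{Bin}(T,1/2),T/2\}=T/2-\Theta(\sqrt T).$$
Degeneracy occurs at every breakpoint of the LP value, for example when a seller stocks the expected demand at one of her best prices. The existing bounds also diverge as the budget approaches such a point.

In this paper, we prove logarithmic regret against $V^*(T)$ itself, for any number of resources and arbitrary bounded outcome distributions (Theorem 1). We assume only that (1) has a unique solution at budgets near the given one. For all reward vectors outside finitely many hyperplanes, this holds at every budget. Our leading term is $\sum_a\log T/\Delta_a$, up to a factor depending on $\kappa$ and $m$. This is new even for non-degenerate instances, where the earlier general bounds are quadratic in an inverse gap or grow like $K^{m+1}$.

We also prove a converse. Next to any instance whose LP has several optimal solutions, every policy has regret $\Omega(\sqrt T)$ (Theorem 2). Such ties are therefore the only obstacle to locally uniform logarithmic regret (Corollary 1).

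Our technique starts from the infrequent resolving analysis of Li, Wang and Zhang (2024) for online linear programming. An action that the benchmark will take anyway can be taken now at no loss. Hence one LP solution can be spent down until the remaining time falls from $t$ to $t^\beta$ with $\beta>1/2$, whether or not the LP is degenerate.

Two difficulties arise in BwK. First, consumption is revealed only after the decision, so their hindsight LP is unavailable. We use an adaptive benchmark that may exceed its budgets at a price. Its value function is Lipschitz, which makes its pull counts concentrate around the LP solution. Second, learning requires pulls that the benchmark never makes. We show that such a pull costs only a multiple of the arm's confidence radius, and that it occurs only while this radius is at least of order $\Delta_a$.

The rest of this section reviews related work. Section 2 presents the policy and its regret bound. Section 3 studies instances with ties, and Section 4 concludes. Proofs not given in the text are in the appendix.

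### 1.1 Literature Review

Our work draws on two streams of research.

*Bandits with knapsacks.* Badanidiyuru et al. (2018) and Agrawal and Devanur (2014) obtain worst-case regret $\tilde O(\sqrt{KT})$ when budgets are proportional to $T$. We use the optimistic LP of the latter paper.

Flajolet and Jaillet (2015) prove logarithmic bounds for deterministic consumption and for a single resource without a horizon. For the general model, they need non-degeneracy with a known margin. The closest result to ours is that of Li, Sun and Ye (2021), who need no prior knowledge but assume a unique, non-degenerate solution. Kumar and Kleinberg (2022) treat replenishable resources, also against the LP value.

Sankararaman and Slivkins (2021) obtain logarithmic regret against the best fixed distribution when there is one resource and the LP uses one arm. They argue that both restrictions are essentially necessary, using $\Omega(\sqrt T)$ lower bounds on pairs of nearby instances. Our Corollary 1 shows that, for budgets proportional to $T$, such pairs occur only next to ties. Feng et al. (2026) obtain constant bounds for a different criterion, the shortfall from a target reward. Table 1 summarizes the comparison.

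**Table 1.** Regret bounds for BwK with random consumption. Factors depending only on $\kappa$ and $m$, and terms independent of $T$, are omitted. The definition of the gap differs between papers.

| Paper | Regret | Resources | Condition on the LP | Compared with |
|---|---|---|---|---|
| Badanidiyuru et al. (2018) | $\tilde O(\sqrt{KT})$ | any | none | LP value |
| Flajolet and Jaillet (2015) | $K^{m+1}\log T/\text{gap}$ | any | non-degenerate, known margin | LP value |
| Sankararaman and Slivkins (2021) | $K\log T/\text{gap}^2$, or $K\log T/\text{gap}$ away from degeneracy | one | unique solution using one arm | best fixed distribution |
| Li, Sun and Ye (2021) | $K\log T/\text{gap}^2$ | any | unique and non-degenerate | LP value |
| This paper | $\sum_a\log T/\Delta_a$ | any | unique at nearby budgets | optimal dynamic policy |

*Resolving under degeneracy.* When each request is seen before the decision, constant regret is attainable without non-degeneracy. Arlotto and Gurvich (2019) prove this for one resource, and Vera and Banerjee (2021) develop the compensated coupling for many resources. Bumpensanti and Wang (2020) combine thresholding with a doubly exponential resolving schedule, and we borrow both devices. Li, Wang and Zhang (2024) attain constant regret with $O(\log\log T)$ LPs when the arrival distribution is unknown. Li and Zhang (2026) give a first-order policy with constant regret. In these models, information arrives regardless of the action taken.

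Vera et al. (2021) account for regret through Bellman inequalities, as we do in Step 1 below. They obtain constant regret for pricing with known distributions, and logarithmic regret for learning the rewards of items with known weights. For contextual problems, Chen et al. (2024) show that degeneracy separates the fluid value from the online optimum by $\Omega(\sqrt T)$.

## 2. Main Results

We work under the following assumption.

**Assumption 1 (No Nearby Ties).** There is an $\eta\in(0,\frac12]$ such that the LP $\phi(1,b)$ has a unique optimal solution $x(b)$ whenever $\|b-\mathbf 1\|\le\eta$.

The following quantities refer to this range of $b$.

- The gap $\Delta_a$ is the largest $\delta\in[0,1]$ such that every $x(b)$ stays optimal when $r_a$ is raised by $\delta$.
- The joint gap $\Delta$ is the largest $\delta\in[0,1]$ such that every $x(b)$ stays optimal when each of $r_1,\dots,r_K$ is moved by at most $\delta$.
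- The set $\mathcal U$ consists of the arms $a\in[K]$ with $x_a(b)<\eta$ for some $b$. These are the arms that the LP uses little or not at all.

**Lemma 1.**

(i) Under Assumption 1, $\Delta_a\ge\Delta>0$ for every $a$.

(ii) Suppose that $\phi(1,\mathbf 1)$ has a unique, non-degenerate optimal solution. Then Assumption 1 holds for all small $\eta$. The set $\mathcal U$ consists of the nonbasic arms, and their gaps are their reduced costs, truncated at $1$.

(iii) Fix the mean consumptions before rescaling. For every $r$ outside a finite union of hyperplanes, Assumption 1 holds with $\eta=\frac12$ for all $\rho$, and $\Delta$ has a positive lower bound independent of $\rho$.

### 2.1 Argmax Exploration with Partial Commitment (APC) Policy

The policy keeps a state $(\tau,b)$, consisting of the remaining time and budgets. It may *discard* budget, which only means lowering $b$ in its own records. The state is updated after every pull and every discard. If a coordinate of $b$ becomes negative, the policy idles from then on.

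**Algorithm 1 (APC policy).**

Input: $\varepsilon\in(0,\frac1{10}]$. Start from $(\tau,b)=(T,T\mathbf 1)$. While $\tau^\varepsilon\ge4m$, run the following *epoch*. Afterwards, idle.

1. **Initialize.** Set $t=\tau$ and $L=\lceil3\log t\rceil$. Forget all samples, and pull each arm in $[K]$ exactly $L$ times.

2. **Resolve.** Let $n_a$, $\hat r_a$ and $\hat A_a$ be the sample size and sample means of arm $a$ in this epoch. Set
$$\gamma_a=\sqrt{L/n_a},\qquad \tilde r_a=\hat r_a+\gamma_a,\qquad \tilde A_a=(\hat A_a-\kappa\gamma_a\mathbf 1)^+,$$
with all three equal to zero for the idle arm. Compute a basic optimal solution $(\hat y,\hat s)$ of
$$\max\{\tilde r^{\mathsf T}y:\ \tilde Ay+s=b,\ |y|=\tau,\ y,s\ge0\}.$$

3. **Explore.** Let $a$ maximize $\gamma_a\hat y_a$. If $\gamma_a\hat y_a>t^{1/2+\varepsilon}$, pull arm $a$ another $n_a$ times and return to step 2.

4. **Commit.** Otherwise, set $f=t^{-1/2+3\varepsilon}$ and $w=t^{1/2+2\varepsilon}$. Pull each arm $a\in\{0,\dots,K\}$ exactly $\lfloor((1-f)\hat y_a-w)^+\rfloor$ times. Discard $((1-f)\hat s_i-w)^+$ units of each resource $i$.

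The product $\gamma_a\hat y_a$ measures how much uncertainty arm $a$ contributes to the plan, and step 3 doubles the sample of the largest contributor. Once every contribution is small, step 4 executes almost the whole plan. The margin $w$ removes the pulls that an optimal policy might not make. Holding back the fraction $f$, and discarding slack, keeps the ratio $b/\tau$ close to $\mathbf 1$.

### 2.2 Resolving Schedule

The times at which epochs begin accumulate toward the end of the horizon.

**Lemma 2.** An epoch that starts with $t$ periods and is completed leaves $t'\le t^{1/2+4\varepsilon}\le t^{0.9}$ periods. If the epochs start with $t_1>t_2>\cdots$ periods, then $\sum_j\log t_j\le10\log T$. For $T\ge3$, there are at most $10\log\log T$ epochs, and $O(K\log T)$ LPs are solved.

Let $t_0\ge3$ be the least integer such that all $t\ge t_0$ satisfy
$$t^\varepsilon\ge\frac{2^{10}\kappa^2mK\lceil3\log t\rceil}{\eta\Delta}.\tag{2}$$
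For fixed $\varepsilon$, it is polynomial in $\kappa,m,K,1/\eta$ and $1/\Delta$. It does not depend on $T$, and the policy does not use it. Throughout, $c$ denotes an absolute constant that may change from line to line.

**Theorem 1 (Regret Bound).** Under Assumption 1, the APC policy satisfies
$$\mathrm{Reg}(T)\le c\,\kappa^2m^2H\log T+c\,t_0,\qquad\text{where } H=K+\sum_{a\in\mathcal U}\frac1{\Delta_a}.$$

By Lemma 1(iii), for almost every $r$ the regret is $O(\log T)$ uniformly over all $\rho$ bounded away from zero. This includes degenerate budgets and budgets that approach them as $T$ grows. When no resource can bind, $\Delta_a$ is the usual gap. The lower bound of Lai and Robbins (1985) thus shows that the dependence of the leading term on $T$ and on the gaps cannot be improved in general.

**Remark 1 (Comparison with Literature).** The policy of Li, Sun and Ye (2021) first identifies the optimal basis and then uses only its arms. At a degenerate budget, the right basis depends on fluctuations of order $\sqrt T$ that have not yet occurred. An arm unused by the LP may then be needed about $\sqrt T$ times near the end. Our policy never identifies a basis. It commits only to pulls that are needed under all likely fluctuations and leaves the rest to later epochs.

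### 2.3 Proof of Regret Bound

The proof has four steps. We assign a cost to each batch of pulls, show that batches well inside the LP solution are almost free, bound the cost of exploration, and analyze the commitment.

**Step 1: Penalized benchmark.** Consider a controller who knows the distributions and is never stopped, but pays five times its largest budget overrun at the end. For $b\in\mathbb R^m$, its optimal value is given by
$$W(0,b)=-5\|(-b)^+\|,\qquad W(\tau,b)=\max_{0\le a\le K}\{r_a+\mathbb E\,W(\tau-1,b-C_a)\},\tag{3}$$
where $C_a$ is the consumption of one pull of arm $a$. This function is used only in the analysis.

A *batch* $(k,\sigma)$ pulls each arm $a$ exactly $k_a$ times, where $|k|\le\tau$, and discards $\sigma\in\mathbb R^m_+$. Let $S(k)$ be the random consumption of these pulls. The *cost* of the batch at the state $(\tau,b)$ is
$$\Gamma(k,\sigma)=W(\tau,b)-r^{\mathsf T}k-\mathbb E\,W(\tau-|k|,\,b-S(k)-\sigma).$$

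**Lemma 3 (Benchmark).**

(i) $W(\tau,b)-W(\tau',b')\le(\tau-\tau')^++5\|(b-b')^+\|$.

(ii) $W(\tau,b)\le\tau$. If $b\ge0$, then $W(\tau,b)\ge\phi(\tau,b)-5\kappa\sqrt{m\tau}$.

(iii) $V^*(T)\le W(T,T\mathbf 1)+5\kappa$.

(iv) $\Gamma(k,0)$ is nondecreasing in $k$, and $\Gamma(k,\sigma)\le6\kappa|k|+5\|\sigma\|$.

**Step 2: Safe batches.** Call a state *regular* if $\|b/\tau-\mathbf 1\|\le\eta$. At a regular state, let $y^*$ be the optimal solution of $\phi(\tau,b)$, and let $s^*=b-Ay^*$ be its slack. The *loss* of a plan $y$, feasible or not, is
$$\ell(y)=\phi(\tau,b)-r^{\mathsf T}y+5\|(Ay-b)^+\|.$$

**Lemma 4.** At a regular state, every plan $y$ satisfies
$$\Delta|y-y^*|\le2\ell(y)\qquad\text{and}\qquad\Delta_a(y_a-y_a^*)\le\ell(y)\quad\text{for all }a\in[K].$$
Even without Assumption 1, $\ell(y)\ge0$ whenever $b\ge(\tau/2)\mathbf 1$.

From now on, we consider an epoch that starts with $t\ge t_0$ periods, and states with $\tau\le t$. Put
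$$h=31\kappa^2\sqrt{mtL}/\Delta.$$
A batch is *safe* if $k_a\le(y_a^*-h)^+$ for every arm and $\sigma_i\le(s_i^*-h)^+$ for every resource.

**Proposition 1 (Safe Batches).** At a regular state, a safe batch costs at most $1/t$.

This is the step that handles degeneracy. The benchmark may fall short of the LP value by order $\sqrt t$, and we never determine this shortfall. We show only that, with high probability, the benchmark makes every pull of the batch at some point. Making those pulls first, and storing the outcomes until they are needed, then changes nothing.

**Step 3: Cost of exploration.** For a batch that is not safe, Lemma 3(iv) charges a constant per pull, which would give $1/\Delta_a^2$ in Theorem 1. The next result charges only a fraction of the loss of a plan that recommends the pulls. Let $e_a$ denote the $a$-th unit vector.

**Proposition 2 (Other Batches).** At a regular state, let $y$ be a plan with at most $m+1$ nonzero entries. Let $\theta\in(0,\frac12]$, and let $n$ be an integer with $0\le n\le\theta(y_a-y_a^*)$. Then
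$$\Gamma(ne_a,0)\le2\theta\ell(y)+38\kappa m\theta h+36\kappa^2m/\Delta.$$

Draw $t$ outcomes of each arm in advance for use in the epoch. The *good event* $\mathcal E$ is that, for every arm $a$ and every $n\le t$, the first $n$ outcomes have average reward within $\sqrt{L/n}$ of $r_a$ and average consumption within $\kappa\sqrt{L/n}$ of $A_a$. By Hoeffding's inequality, $\mathbb P(\mathcal E^c)\le4mKt^{-5}$.

Call a state $(t,b)$ *balanced* if $\|b/t-\mathbf 1\|\le42\kappa m\,t^{-\varepsilon}$. The initial state is balanced.

**Proposition 3 (Exploration).** Suppose that the epoch starts from a balanced state.

(i) Before the commitment, the policy makes at most $t^{1-\varepsilon}$ pulls, the ratio $b/\tau$ moves by at most $4\kappa t^{-\varepsilon}$, and every state is regular.

(ii) On $\mathcal E$, every optimistic solution satisfies $\ell(\hat y)\le24\kappa m\max_a\gamma_a\hat y_a$.

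(iii) On $\mathcal E$, the batches before the commitment cost at most $c\kappa^2m^2H(\log t+\kappa/\Delta)$ in total.

**Step 4: Commitment.** It remains to show that the last batch of the epoch is almost free and that the argument can be repeated.

**Proposition 4 (Commitment).** Suppose that the epoch starts from a balanced state. On $\mathcal E$, the commitment batch is safe, and the state $(t',b')$ after it is balanced and regular. In particular, no budget is exceeded during the epoch.

We can now prove Theorem 1. Let $J(t,b)\ge0$ be the expected reward of the policy when its main loop is entered at $(t,b)$, not counting a pull that makes $b$ negative. The recorded budgets never exceed the true ones, so the policy earns at least $J(T,T\mathbf 1)$.

Let $(t,b)$ be balanced, with $t\ge t_0$. By Proposition 3(i), the epoch reaches its commitment. For the analysis, complete that batch even if it exceeds a budget. Let $X$ be the sum of the rewards drawn in the epoch, and let $\Gamma_1,\Gamma_2,\dots$ be the costs of its batches. Each batch is determined by earlier outcomes, so the definition of cost telescopes to
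$$W(t,b)=\mathbb E\Big[\sum_j\Gamma_j+X+W(t',b')\Big].$$
Since $\|\sigma\|\le\|b\|\le3t/2$, Lemma 3 bounds the bracket by $15\kappa t$. The event $\mathcal E^c$ therefore contributes at most $1$.

Later epochs use fresh samples, so Proposition 4 gives
$$J(t,b)\ge\mathbb E\big[(X+J(t',b'))\mathbb 1_{\mathcal E}\big].$$
Subtracting, and using Propositions 1, 3 and 4, we obtain
$$(W-J)(t,b)\le c\kappa^2m^2H\Big(\log t+\frac\kappa\Delta\Big)+\mathbb E\big[(W-J)(t',b')\mathbb 1_{\mathcal E}\big].$$
The new state is balanced on $\mathcal E$. We may thus iterate until fewer than $t_0$ periods remain, at which point $W-J\le t_0$. For $T\ge t_0$, Lemmas 2 and 3(iii) yield
$$\mathrm{Reg}(T)\le c\kappa^2m^2H\Big(\log T+\frac\kappa\Delta\log\log T\Big)+t_0+5\kappa.$$
Finally,
$$\frac\kappa\Delta\log\log T\le2\frac\kappa\Delta\sqrt{\log T}\le\log T+\frac{\kappa^2}{\Delta^2}.$$
Since $H\le2K/\Delta$, condition (2) gives $\kappa^4m^2H/\Delta^2\le t_0$ and $5\kappa\le t_0$. For $T<t_0$, the regret is trivially at most $t_0$. This proves Theorem 1. ∎

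## 3. Instances with Ties

In this section, we show that Assumption 1 cannot be dropped from a locally uniform guarantee. A standard two-point argument gives a loss of order $\sqrt T$ against the LP value. That is not enough here, since the optimal dynamic policy may lose as much. The next theorem holds against $V^*(T)$.

**Theorem 2 (Lower Bound).** Consider an instance whose rewards are Bernoulli with means $r\in(0,1)^K$ and are independent of the consumptions. Suppose that $\phi(1,\mathbf 1)$ has more than one optimal solution. For all large $T$, there are reward vectors $r^+$ and $r^-$ within $O(T^{-1/2})$ of $r$ such that every policy has regret $\Omega(\sqrt T)$ under at least one of them. The constants depend only on the instance.

To state the resulting characterization, let the *parameter* $\mu$ of an instance consist of its mean rewards $r\in(0,1)^K$, its mean consumptions before rescaling, and $\rho$. Let $\mathcal T$ be the closure of the set of parameters at which $\phi(1,\mathbf 1)$ has several optimal solutions. That set is semialgebraic and is null by Lemma 1(iii), so $\mathcal T$ is null as well.

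**Corollary 1 (Characterization).**

(i) If $\mu\notin\mathcal T$, the APC policy has regret $O(\log T)$ uniformly over all instances with parameters in some neighborhood of $\mu$.

(ii) If $\mu\in\mathcal T$, then over every neighborhood of $\mu$, every policy has worst-case regret $\Omega(\sqrt T)$.

For small $\varepsilon$, the same policy comes close to the rate in (ii) on all instances.

**Proposition 5.** Suppose that $t=T\ge3$ satisfies (2) with $\eta=\frac12$ and $\Delta=1$. Then the APC policy has regret at most $cT^{1/2+4\varepsilon}$, whether or not Assumption 1 holds.

## 4. Concluding Remarks

We have shown that bandits with knapsacks admit the classical gap-dependent regret rate against the optimal dynamic policy, at degenerate and non-degenerate budgets alike. Locally uniform logarithmic regret fails exactly on the closure of the set of ties. The analysis never evaluates the optimal policy to high accuracy. It needs only to predict which pulls a penalized version of that policy will make.

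Several questions remain. We have not optimized the factor $\kappa^2m^2$, and the additive term $t_0$ is a polynomial of high degree. As in the earlier logarithmic bounds for the general model, the results are intended for budgets proportional to $T$. Finally, Theorem 2 is a local minimax statement, and it leaves open the best rate at a single fixed instance with ties.

# Appendix

## A. Concentration Inequalities

**Lemma 5 (Azuma–Hoeffding).** Let $Z_0,\dots,Z_n$ be a martingale. Suppose that, given the past, each increment lies in an interval of length $\beta$. Then each of the events $Z_n-Z_0\ge\beta\sqrt{nL}$ and $Z_n-Z_0\le-\beta\sqrt{nL}$ has probability at most $e^{-2L}$.

We also use a second-moment bound. Let $M$ be a sum of at most $n$ consumption vectors, each centered at its conditional mean. Each coordinate of $M$ has variance at most $n\kappa^2/4$, so
$$\mathbb E\|M\|\le\tfrac12\kappa\sqrt{mn}.\tag{4}$$

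## B. Omitted Proofs

We use $m+1\le2m$ and the following consequences of (2) without further comment:
$$4h\le t^{1/2+\varepsilon},\qquad \frac{53\kappa^2m}{\Delta}\,t^{1/2+\varepsilon}\le w,\qquad 4KL\le t^\varepsilon,\qquad 84\kappa m\le\eta t^\varepsilon,\qquad t^{\varepsilon/10}\ge2.$$
A basic solution of the fluid LP or the optimistic LP has at most $m+1$ nonzero entries.

### B.1 Proof of Lemma 1

(i) A unique optimal solution is a vertex that is strictly better than the finitely many other vertices. It therefore stays optimal under small changes of $r$. Whether a feasible point is optimal for a given objective depends only on its set of active constraints. There are finitely many such sets, so $\Delta>0$. The inequality $\Delta_a\ge\Delta$ holds by definition.

(ii) Every nonbasic variable has a nonzero reduced cost, since otherwise a pivot would give a second optimal solution. The basic variables stay bounded away from zero for $b$ near $\mathbf 1$, so the same basis gives the unique optimum there. Raising the reward of a nonbasic arm changes only that arm's reduced cost.

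(iii) Work in the original units, where only the right-hand side depends on the budgets. If there are several optimal solutions, then some edge of the feasible polytope is optimal. Its direction $z$ satisfies $r^{\mathsf T}z=0$.

The vector $z$ spans the null space of a subset of the constraint rows, so it lies on one of finitely many lines that do not depend on the budgets. Since $\sum_{a=0}^Kz_a=0$, we have $(z_1,\dots,z_K)\ne0$, and $r^{\mathsf T}z=0$ defines a hyperplane. Outside these hyperplanes, the solution is unique at every budget. The argument in (i) then applies to all budgets at once. ∎

### B.2 Proof of Lemma 2

The commitment leaves
$$t'\le ft+(m+1)(w+1)\le t^{1/2+3\varepsilon}+4mw\le t^{1/2+4\varepsilon},$$
because $t^\varepsilon\ge4m$. Hence $\log t_j\le0.9^{j-1}\log T$, which gives the bound on $\sum_j\log t_j$. Every epoch has $t_j\ge4^{10}$, which gives the bound on the number of epochs. In epoch $j$, each sample is doubled at most $\log_2t_j$ times, so at most $1+K\log_2t_j$ LPs are solved. ∎

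### B.3 Proof of Lemma 3

By dynamic programming, $W(\tau,b)$ is the maximum of the expected *payoff*
$$r^{\mathsf T}N-5\|(S-b)^+\|$$
over all randomized, history-dependent policies for $\tau$ periods. Here $N$ is the vector of pull counts and $S$ is the total consumption.

(i) At $(\tau',b')$, imitate the optimal policy for $(\tau,b)$, truncated or padded with idle periods. This loses at most $(\tau-\tau')^+$ in reward. It consumes no more, so the overrun grows by at most $\|(b-b')^+\|$.

(ii) The first bound is immediate. For the second, draw arms independently with probabilities $y^*/\tau$, where $y^*$ is any optimal plan, and apply (4).

(iii) Follow any BwK policy and idle once its process ends. Its expected reward is at most $\mathbb E\,r^{\mathsf T}N$, and its overrun is at most $\kappa$.

(iv) By (3), adding one pull to a batch cannot lower its cost. The upper bound follows from (i). ∎

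### B.4 Proof of Lemma 4

Let $v=\|(Ay-b)^+\|$. Form a plan $y'$ by dividing $y_1,\dots,y_K$ by $1+2v/\tau$ and giving the removed mass to the idle arm. The removed mass is at most $2v$. The plan $y'$ is feasible because $b\ge(\tau/2)\mathbf 1$.

Let $u$ satisfy $u_0=0$ and $\|u\|\le1$, and suppose that $y^*$ is optimal for the rewards $r+u$. Then
$$(r+u)^{\mathsf T}y\le(r+u)^{\mathsf T}y'+4v\le(r+u)^{\mathsf T}y^*+4v,$$
so $u^{\mathsf T}(y-y^*)\le\ell(y)$.

Taking $u=0$ gives $\ell(y)\ge0$, and taking $u=\Delta_ae_a$ gives the second inequality of the lemma. For the first, take $u_a=\Delta\,\mathrm{sign}(y_a-y_a^*)$ for $a\in[K]$, and note that $|y_0-y_0^*|\le\sum_{a\in[K]}|y_a-y_a^*|$. ∎

### B.5 Proof of Proposition 1

Let $\pi$ be an optimal policy for $W(\tau,b)$. Let $a_j$ be its $j$-th arm, $S_j$ its consumption after $j$ pulls, $S=S_\tau$, and $N$ its vector of pull counts.

*Concentration of the benchmark.* By (3),
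$$Z_j=\sum_{i\le j}r_{a_i}+W(\tau-j,\,b-S_j)$$
is a martingale, with $Z_0=W(\tau,b)$ and with $Z_\tau$ equal to the payoff. Arlotto et al. (2014) use martingales of this kind to bound the variance of optimal rewards. By Lemma 3(i), each increment lies conditionally in an interval of length $5\kappa$.

Apply Lemma 5 to $Z$ and to each coordinate of the centered consumption. With probability at least $1-3mt^{-6}$,
$$Z_\tau\ge W(\tau,b)-5\kappa\sqrt{tL}\qquad\text{and}\qquad\|S-AN\|\le\kappa\sqrt{tL}.$$
On this event, Lemma 3(ii) gives
$$\ell(N)\le\phi(\tau,b)-Z_\tau+5\kappa\sqrt{tL}\le15\kappa\sqrt{mtL}.$$
By Lemma 4, $|N-y^*|\le30\kappa\sqrt{mtL}/\Delta\le h$. Moreover,
$$\|b-S-s^*\|\le\kappa|N-y^*|+\kappa\sqrt{tL}\le h.$$
For a safe batch $(k,\sigma)$, it follows that
$$N\ge k,\qquad\text{and}\qquad S_i+\sigma_i\le b_i\ \text{ whenever }\sigma_i>0.\tag{5}$$

*Coupling.* Give each arm an i.i.d. sequence of outcomes, which any policy reads in order. Define a policy $\pi'$ as follows. It first executes the batch and stores the outcomes. It then replays $\pi$ from the beginning, making a real pull only when $\pi$ asks for an outcome that has not yet been drawn, until its $\tau$ periods are used.

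Given the outcomes of the batch, the continuation is an admissible policy for the new state. Hence the expected payoff of $\pi'$, with $\sigma$ counted as consumption, is at most $W(\tau,b)-\Gamma(k,\sigma)$.

Under (5), the replay needs exactly $\tau-|k|$ real pulls, and the two policies draw the same outcomes. The resources with $\sigma_i>0$ contribute to neither overrun, so the payoffs are equal. In all cases, both payoffs lie in $[-5\kappa\tau,\tau]$, because $0\le\sigma\le b$. Therefore
$$\Gamma(k,\sigma)\le6\kappa t\cdot3mt^{-6}\le1/t.\qquad∎$$

### B.6 Proof of Proposition 2

We compare a batch that contains the $n$ pulls with a safe batch that uses nearly the same time and at least about the same budgets. Put
$$p=\theta(y-y^*)^+,\qquad q=\theta(y^*-y)^+.$$
Both $y$ and $y^*$ are plans, so Lemma 4 gives
$$|p|=|q|=\tfrac12\theta|y-y^*|\le\theta\ell(y)/\Delta.$$
Also $|p|\le\tau$. Define
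$$k^+=\lfloor p\rfloor,\qquad k^-_j=\lfloor q_j\rfloor\,\mathbb 1\{y_j^*\ge2h\},\qquad\sigma_i=\theta s_i^*\,\mathbb 1\{s_i^*\ge2h\}.$$
The batch $(k^-,\sigma)$ is safe because $\theta\le\frac12$. Since $k^+\ge ne_a$, Lemma 3(iv) gives $\Gamma(ne_a,0)\le\Gamma(k^+,0)$.

Each of $p$ and $q$ has at most $m+1$ nonzero entries, so
$$\xi:=|p-k^+|+|q-k^-|\le4m(1+\theta h).$$
Using $p-q=\theta(y-y^*)$ and $s^*=b-Ay^*$, we get
$$r^{\mathsf T}(k^--k^+)\le\theta\big(\phi(\tau,b)-r^{\mathsf T}y\big)+\xi,\qquad |k^+|-|k^-|\le\xi,$$
$$A(k^+-k^-)-\sigma\le\theta(Ay-b)+(\kappa\xi+2\theta h)\mathbf 1.$$
By Lemma 3(i) and (4),
$$\begin{aligned}\Gamma(k^+,0)-\Gamma(k^-,\sigma)&\le r^{\mathsf T}(k^--k^+)+(|k^+|-|k^-|)^++5\,\mathbb E\big\|(S(k^+)-S(k^-)-\sigma)^+\big\|\\&\le\theta\ell(y)+7\kappa\xi+10\theta h+5\kappa\sqrt{m\theta\ell(y)/\Delta}.\end{aligned}$$
The last term is at most $\theta\ell(y)+7\kappa^2m/\Delta$. Proposition 1 gives $\Gamma(k^-,\sigma)\le1$, and substituting the bound on $\xi$ completes the proof. ∎

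### B.7 Proof of Proposition 3

(i) The sample of arm $a$ is doubled only if $\gamma_at>t^{1/2+\varepsilon}$, that is, only if $n_a<Lt^{1-2\varepsilon}$. The number of pulls is thus at most $2KLt^{1-2\varepsilon}\le t^{1-\varepsilon}\le t/2$.

Let $(t,b^0)$ be the starting state, and let $(\tau,b)$ be the state after $n$ pulls with total consumption $S$. Then $b-\tau b^0/t=nb^0/t-S$, which has norm at most $2\kappa n$. Dividing by $\tau\ge t/2$ bounds the movement of the ratio by $4\kappa t^{-\varepsilon}$. Hence $\|b/\tau-\mathbf 1\|\le46\kappa mt^{-\varepsilon}\le\eta$.

(ii) On $\mathcal E$,
$$r_a\le\tilde r_a\le r_a+2\gamma_a,\qquad A_a-2\kappa\gamma_a\mathbf 1\le\tilde A_a\le A_a.$$
So $y^*$ is feasible for the optimistic LP, and $\tilde r^{\mathsf T}\hat y\ge\phi(\tau,b)$. With $Q=\sum_a\gamma_a\hat y_a$, this gives $r^{\mathsf T}\hat y\ge\phi(\tau,b)-2Q$ and $A\hat y\le b+2\kappa Q\mathbf 1$. Thus
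$$\ell(\hat y)\le12\kappa Q\le24\kappa m\max_a\gamma_a\hat y_a.$$

(iii) The initial batch costs at most $6\kappa KL$. Now consider a doubling of arm $a$. We have $t^{\varepsilon-1/2}<\gamma_a\le1$, and so
$$\hat y_a\ge\gamma_a\hat y_a>t^{1/2+\varepsilon}\ge4h,\qquad\frac{n_a}{\hat y_a}=\frac{L}{\gamma_a\cdot\gamma_a\hat y_a}\le Lt^{-2\varepsilon}\le\frac14.$$
There are three cases.

(a) Suppose that $a\notin\mathcal U$. Then $y_a^*\ge\eta t/2\ge2t^{1-\varepsilon}\ge n_a+h$, and the batch is safe.

(b) Suppose that $y_a^*\ge\hat y_a/2$. Then again $y_a^*\ge n_a+h$, and the batch is safe.

(c) Suppose that $a\in\mathcal U$ and $y_a^*<\hat y_a/2$. Since $a$ is the maximizer in step 3, Lemma 4 and part (ii) give
$$\Delta_a\hat y_a/2\le\ell(\hat y)\le24\kappa m\gamma_a\hat y_a.$$
Therefore
$$1/\gamma_a\le48\kappa m/\Delta_a.\tag{6}$$
Apply Proposition 2 with $y=\hat y$, $n=n_a$ and $\theta=2n_a/\hat y_a\le\frac12$. Here $\theta\ell(\hat y)\le48\kappa m\,n_a\gamma_a$ and $\theta h\le n_a\gamma_a/2$. Since $n_a\gamma_a=L/\gamma_a$, the batch costs at most
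$$\frac{115\kappa mL}{\gamma_a}+\frac{36\kappa^2m}{\Delta}\le\frac{115\kappa m(L+\kappa/\Delta)}{\gamma_a}.$$

Each doubling multiplies $1/\gamma_a$ by $\sqrt2$. By (6), the values of $1/\gamma_a$ over the doublings of arm $a$ in case (c) sum to at most $164\kappa m/\Delta_a$. There are at most $t$ safe batches, and by Proposition 1 they cost at most $1$ together. Adding these bounds proves (iii). ∎

### B.8 Proof of Proposition 4

Let $(\tau,b)$ be the state at the commitment, and let $(k,\sigma)$ be the batch. The test in step 3 has failed, so $\max_a\gamma_a\hat y_a\le t^{1/2+\varepsilon}$.

*Safety.* By Lemma 4, Proposition 3(ii) and the definition of $\mathcal E$,
$$|\hat y-y^*|\le\frac{48\kappa m}{\Delta}t^{1/2+\varepsilon},\qquad\|(A-\tilde A)\hat y\|\le4\kappa m\,t^{1/2+\varepsilon}.$$
Since $\hat s-s^*=A(y^*-\hat y)+(A-\tilde A)\hat y$, both $\|\hat y-y^*\|$ and $\|\hat s-s^*\|$ are at most
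$$\frac{52\kappa^2m}{\Delta}t^{1/2+\varepsilon}\le w-h.$$
Hence $k_a\le(\hat y_a-w)^+\le(y_a^*-h)^+$, and likewise $\sigma_i\le(s_i^*-h)^+$.

*Balance.* Write $k=(1-f)\hat y-z$ and $\sigma=(1-f)\hat s-z'$. Then $z,z'\ge0$, with $|z|\le4mw$ and $\|z'\|\le w$. Using $b=\tilde A\hat y+\hat s$, we find
$$t'=f\tau+|z|,\qquad b'=fb-(1-f)(A-\tilde A)\hat y+Az+z'-(S(k)-Ak).$$

The batch uses at most $m+1$ arms. For each of them, the centered consumption is a difference of two partial sums controlled by $\mathcal E$, so its norm is at most $2\kappa\sqrt{tL}\le2\kappa w$. Therefore
$$\|b'-fb\|\le(4+4+1+4)\kappa mw=13\kappa mw.$$
Since $\|b/\tau\|\le3/2$, we get $\|b'-t'b/\tau\|\le19\kappa mw$. Dividing by $t'\ge ft/2$ gives
$$\|b'/t'-b/\tau\|\le38\kappa m\,t^{-\varepsilon}.$$
Together with Proposition 3(i), this yields $\|b'/t'-\mathbf 1\|\le84\kappa m\,t^{-\varepsilon}$.

This bound is at most $\eta$, so the new state is regular and $b'>0$. It is also at most $42\kappa m(t')^{-\varepsilon}$, because $t'\le t^{0.9}$ and $t^{\varepsilon/10}\ge2$. So the new state is balanced. ∎

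### B.9 Proof of Theorem 2

*The two instances.* Choose optimal solutions $x^+,x^-$ of $\phi(1,\mathbf 1)$ and an arm $a\in[K]$ with $d=x_a^+-x_a^->0$. Put
$$\lambda=13\kappa\sqrt m,\qquad\delta=\frac{9\lambda}{d\sqrt T},\qquad r^\pm=r\pm\delta e_a.$$
The consumption distributions are unchanged. Let $\phi^\pm$ and $\ell^\pm$ be the LP values and losses at $(T,T\mathbf 1)$ under $r^\pm$. Since $\phi^\pm\ge\phi(T,T\mathbf 1)\pm\delta Tx_a^\pm$, every plan $y$ satisfies
$$\ell^+(y)+\ell^-(y)\ge2\ell(y)+\delta dT\ge9\lambda\sqrt T.\tag{7}$$

*Small regret implies small loss.* Fix one sign. Consider the policy that draws arms independently according to an optimal LP solution, and continue its draws for all $T$ periods. Let $D=\max_{j\le T}\|S_j-\mathbb ES_j\|$. Doob's inequality gives $\mathbb ED\le\kappa\sqrt{mT}$. No budget is exceeded in any period $j\le T-D$. Hence
$$V^*(T)\ge\phi^\pm-\kappa\sqrt{mT}-1.$$

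Now take any policy with regret at most $\sqrt T$. Let $N$ count its pulls, with the periods after the end of the process counted as idle. Its expected reward is at most $\mathbb E(r^\pm)^{\mathsf T}N$. Its consumption is at most $(T+\kappa)\mathbf 1$, so (4) gives $\mathbb E\|(AN-T\mathbf 1)^+\|\le2\kappa\sqrt{mT}$. Therefore
$$\mathbb E\,\ell^\pm(N)\le\lambda\sqrt T.\tag{8}$$

*Bellman gaps.* Let $V^\pm(\tau,b)$ be the optimal value function of the BwK problem under $r^\pm$. The Bellman gap of an arm at $(\tau,b)$ is
$$V^\pm(\tau,b)-\mathbb E\big[(R+V^\pm(\tau-1,b-C))\,\mathbb 1\{C\le b\}\big]\ge0,$$
where $(R,C)$ is the outcome of that arm under $r^\pm$. Let $G^\pm$ be the sum of these gaps along a trajectory. It depends only on the arms and consumptions. By telescoping, the regret of any policy under $r^\pm$ is the expectation of $G^\pm$.

Fix a learning policy. Let $\mathbb P^0$ and $\mathbb P^\pm$ be the laws of its trajectory under $r$ and $r^\pm$. We claim that, for at least one sign,
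$$\mathbb P^0(G^\pm>\sqrt T)\ge\tfrac14.\tag{9}$$

Suppose not. Define a policy $\pi^\pm$ for the instance $r^\pm$ as follows. It runs the learner on the real consumptions and on simulated Bernoulli rewards with means $r$. Just before a pull that would take the accumulated gap above $\sqrt T$, it switches to an optimal policy for $r^\pm$.

The regret of $\pi^\pm$ is at most $\sqrt T$. By (8) and Markov's inequality, its loss exceeds $4\lambda\sqrt T$ with probability at most $\frac14$. It can be coupled with the learner under $\mathbb P^0$ so that they agree on the event $G^\pm\le\sqrt T$. Thus, for both signs,
$$\mathbb P^0\big(\ell^\pm(N)>4\lambda\sqrt T\big)<\tfrac12.$$
With positive probability, we then have $\ell^+(N)+\ell^-(N)\le8\lambda\sqrt T$. This contradicts (7) and proves (9).

*Change of measure.* Take a sign satisfying (9), and let $F=\{G^\pm>\sqrt T\}$. For large $T$,
$$\mathrm{KL}(\mathbb P^0\,\|\,\mathbb P^\pm)\le\frac{T\delta^2}{r_a^\pm(1-r_a^\pm)}\le\Lambda,$$
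where $\Lambda$ depends only on the instance. The data-processing inequality gives
$$\mathbb P^0(F)\log\frac1{\mathbb P^\pm(F)}\le\Lambda+\log2.$$
So $\mathbb P^\pm(F)\ge e^{-4\Lambda}/16$, and the regret under $r^\pm$ is at least $e^{-4\Lambda}\sqrt T/16$. ∎

### B.10 Proof of Corollary 1

(i) Choose $\delta>0$ so that no parameter within $\ell_\infty$ distance $2\delta$ of $\mu$ has a tie. Take it small enough that, within this distance, rewards stay in $(0,1)$ and budgets stay positive.

Every parameter within distance $\delta$ of $\mu$ satisfies Assumption 1 with $\eta=\min\{\frac12,\delta/(\|\rho\|+\delta)\}$. When its rewards move by at most $\delta$, the optimal vertex at each relevant budget stays unique. This vertex is locally constant as a function of the rewards, and hence constant. So $\Delta\ge\delta$. Since $\kappa$ is also bounded on this neighborhood, Theorem 1 applies uniformly.

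(ii) Every open neighborhood of $\mu$ contains a parameter with a tie. Realize it with independent Bernoulli rewards and apply Theorem 2. For large $T$, both perturbed instances lie in the neighborhood. ∎

### B.11 Proof of Proposition 5

We count only the reward of the first epoch, where $t=T$. Proposition 3(i)–(ii), the bound $n_a\le\hat y_a/4$, and the balance argument of Proposition 4 do not use uniqueness. They hold with $\eta=\frac12$ and any optimal plan $y^*$. In particular, no budget is exceeded on $\mathcal E$.

The expected pull counts of any BwK policy form a plan with overrun at most $\kappa$. Since $\ell\ge0$, we have $V^*(T)\le\phi(T,T\mathbf 1)+5\kappa$.

Suppose that an exploration batch $k$ leads from $(\tau,b)$ to $(\tau',b')$, and let $y\ge k$ be a plan. The plan $y-k$ has nonnegative loss at the new state, so
$$\phi(\tau,b)-r^{\mathsf T}k-\phi(\tau',b')\le\ell(y)+5\|S(k)-Ak\|.\tag{10}$$
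We now bound the shortfall of each batch on $\mathcal E$.

1. For the initial batch, take $y=k+(1-|k|/T)y^*$. The right side of (10) is at most $11\kappa KL$.

2. For a doubling of arm $a$, take $y=(1-\theta)y^*+\theta\hat y$ with $\theta=n_a/\hat y_a$. By convexity of $\ell$ and Proposition 3(ii), $\ell(y)\le24\kappa m\sqrt{n_aL}$. Also $\|S(k)-Ak\|\le3\kappa\sqrt{n_aL}$. The sample sizes grow geometrically, so all doublings contribute at most $c\kappa mK\sqrt{TL}$.

3. For the commitment, $k\le\hat y$ and $|\hat y-k|=t'$. Hence
$$\phi(\tau,b)-r^{\mathsf T}k\le\ell(\hat y)+t'\le24\kappa mT^{1/2+\varepsilon}+T^{1/2+4\varepsilon}.$$

On $\mathcal E$, the realized reward of the epoch is within $K\sqrt{TL}$ of the sum of the mean rewards of its pulls. Adding these terms and using (2), the epoch earns at least $\phi(T,T\mathbf 1)-cT^{1/2+4\varepsilon}$ on $\mathcal E$. The complement of $\mathcal E$ costs at most $T\,\mathbb P(\mathcal E^c)\le1$ in expectation. ∎
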